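\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{runningexample}{Running Example, Part}

\newcommand{\N}{\mathbb{N}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autB}{\mathcal{B}}
\newcommand{\funcA}{[\![\autA]\!]}
\newcommand{\funcB}{[\![\autB]\!]}
\newcommand{\idle}{{\diamond}}

\title[A short proof for the big-O problem]{A Short Proof that the Big-O
Problem for Max-Plus Automata is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given max-plus automata over $\N\cup\{-\infty\}$ with functions $f$ and $g$,
the big-O problem is to decide whether $f\le cg+c$ for some constant $c$.
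Daviaud, Purser and Tcheng proved it PSPACE-complete, using factorisation
forests and a semigroup with two iteration operations. We give a short
elementary proof that uses neither. It sorts the states of the second automaton
into classes, and rests on one alternative: along a factor of the input, either
the runs within each class can be joined freely, or some class splits in two.
With $n$ states, fewer than $n$ splits can be nested. The proof also shows that
$c$, when it exists, can be taken singly exponential.
\end{abstract}

\maketitle

\section{Introduction}

A weighted automaton computes a quantity from its input word. For a max-plus
automaton, this quantity is the largest total weight of an accepting run. Such
automata arise, for instance, when bounding the running time of
programs~\cite{CDZ14}.

Exact comparison of these functions is out of reach: containment, the question
whether $\funcA\le\funcB$, is undecidable~\cite{Krob94}. The \emph{big-O
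problem}, also called affine domination, allows a constant factor. It asks for
a constant $c$ with
\[
\funcA(w)\le c\,\funcB(w)+c\qquad\text{for every word }w.
\]
Its status depends on the semiring.
\begin{itemize}
\item Over the non-negative rationals, Chistikov, Kiefer, Murawski and
Purser~\cite{CKMP22} proved it undecidable.
\item For min-plus automata, Colcombet and Daviaud~\cite{CD13} proved it
decidable.
\item For max-plus automata, Daviaud and Purser~\cite{DP23} proved it
PSPACE-complete. The full proof is given by Daviaud, Purser and
Tcheng~\cite{DPT25}.
\end{itemize}

This paper gives a simpler proof of the last result. The argument
of~\cite{DP23,DPT25}, the only earlier one we know of, first makes $\autA$
deterministic and then builds two semigroups of matrices, one of them closed
under operations called stabilisation and flattening. It applies Simon's
factorisation forest theorem~\cite{Simon90}, analyses the resulting trees
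through contributors and faults, and extracts a normal form for witnesses that
can be searched in polynomial space.

We replace all of this by reachability in graphs whose vertices assign a rank
to each state of $\autB$. Correctness takes three short lemmas (trimming,
gluing and splitting) and one induction for each direction. The only results
used without proof are Savitch's theorem and the complexity of inclusion and
universality for finite automata. The bounds improve as well. If $\autB$ has
$n$ states, our counterexamples have at most $n$ nested powers and our constant
$c$ is singly exponential (Corollary~\ref{cor:bounds}). The corresponding
bounds in~\cite{DPT25} are linear and exponential, respectively, in the size of
a semigroup that can itself be exponential.

Several ingredients come from earlier work. From~\cite{DPT25} we take the
preliminary inclusion test, the projection of weights to $\{0,1\}$, the hardness
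reduction, the running example, and the device of joining runs on alternate
factors. Our counterexamples have the nested shape of their tractable witnesses,
and the estimate~\eqref{eq:power} expresses the idea behind their flattening.
Ranks that are monotone along runs, with different roles for odd and even
values, come from the B\"uchi complementation of Kupferman and
Vardi~\cite{KV01}; our full paths resemble the tight rankings of~\cite{FKV06}.
Rank-based and Ramsey-based methods are compared in~\cite{FV12}. Recording an
ordering in the control state and then recursing on strongly connected
components is also familiar from size-change analysis~\cite{BA10,Zul15}. What
we add is the splitting argument, which makes rankings measure the ratio of two
max-plus functions.

\subsection*{Organisation of the paper}
Section~\ref{sec:mpa} fixes notation. Section~\ref{sec:bigo} states the theorem,
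proves hardness and normalises the input. Section~\ref{sec:graphs} introduces
the graphs of rankings, and Section~\ref{sec:decision} defines witnesses and
searches for them in polynomial space. Sections~\ref{sec:nowitness}
and~\ref{sec:witness} prove that this search gives the right answer; they can be
read in either order.

\section{Max-plus automata}\label{sec:mpa}

\begin{defi}
A \emph{max-plus automaton} $\autA$ is a non-deterministic finite automaton in
which the transitions, the initial states and the final states carry weights in
$\N$, written in binary. We write $L(\autA)$ for the language that it accepts
when weights are ignored. For $w\in L(\autA)$, the value $\funcA(w)$ is the
maximum, over the accepting runs on $w$, of the sum of the initial, transition
and final weights. For other words, $\funcA(w)=-\infty$.
\end{defi}

Unless it is called accepting, a run may start and end in any state. Its
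\emph{weight} is the sum of the weights of its transitions.

\begin{runningexample}
We use the example of~\cite{DPT25}, over $\{a,b\}$. The automaton $\autA$ has one
state and computes the length of the word. The automaton $\autB$ has states
$q_1,\dots,q_4$, of which $q_1,q_2,q_4$ are initial and $q_2,q_3,q_4$ are final.
It has an $a$-loop on every state, $b$-loops on $q_1,q_3,q_4$, and
$b$-transitions $q_1\to q_2$ and $q_2\to q_3$. The $a$-loop on $q_2$ and the
$b$-loop on $q_4$ have weight $1$, and all other weights are $0$. So $\funcB(w)$
is the number of $b$'s or the length of a longest block of $a$'s, whichever is
larger.
\end{runningexample}

\section{Complexity of the big-O problem}\label{sec:bigo}

Let $\autA$ and $\autB$ have the same alphabet. We call $\autA$ \emph{big-O of}
$\autB$ when some integer $c\ge1$ satisfies $\funcA(w)\le c\funcB(w)+c$ for all
$w$. The right-hand side is $-\infty$ when $\funcB(w)$ is.

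\begin{thm}[\cite{DP23,DPT25}]\label{thm:main}
It is PSPACE-complete to decide, given max-plus automata $\autA$ and $\autB$,
whether $\autA$ is big-O of $\autB$. Hardness holds even if $\autA$ is
deterministic and $\funcB$ never takes the value $-\infty$.
\end{thm}

We use two classical facts. Universality and inclusion for non-deterministic
finite automata are PSPACE-complete~\cite{MS72}, and non-deterministic
polynomial space equals PSPACE~\cite{Sav70}.

\begin{proof}[Proof of hardness]
Take a non-deterministic automaton for a language $L\subseteq\Sigma^*$ and a new
letter $\#$. Add a final state that loops on all letters and is entered by $\#$
from every final state. Give weight $1$ to all transitions, and weight $0$ to
initial and final states. Let $\autB$ be the disjoint union of this automaton
with one computing the constant $0$, and let $\autA$ be the one-state automaton
computing the length. If $L=\Sigma^*$ then $\funcA=\funcB$. If
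$u\in\Sigma^*\setminus L$, then $\funcB$ is $0$ on all the words $u\#^N$, on
which $\funcA$ is unbounded.
\end{proof}

For the upper bound we normalise the input.

\begin{prop}\label{prop:normal}
It suffices to prove membership in PSPACE under the following assumptions.
\begin{enumerate}
\item[(S1)] $L(\autA)\subseteq L(\autB)$.
\item[(S2)] Transitions have weight $0$ or $1$, and initial and final weights
are $0$.
\item[(S3)] There is an \emph{idle letter} $\idle$ which, in both automata,
labels a loop of weight $0$ on every state and no other transition.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (S1) can be tested in PSPACE, and if it fails the answer is no. For
(S2), replace positive transition weights by $1$, and initial and final weights
by $0$. If $\Lambda\ge1$ bounds the original weights, this turns each function
$f$ into a function $f'$ with
\begin{equation}\label{eq:normal}
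f'\le f\le\Lambda f'+2\Lambda,
\end{equation}
so the answer is unchanged. For (S3), add a new letter. Erasing it from a word
changes neither value.
\end{proof}

From now on, $\autA$ and $\autB$ satisfy (S1)--(S3). Their state sets, which we
take to be non-empty, are $P$ and $Q$ respectively. We put
\[
n=|Q|,\qquad V=|P|(2n+1)^n,\qquad K=8nV.
\]

\section{Graphs of rankings}\label{sec:graphs}

\subsection{Proof outline}
Cut a word into factors. The weight of a run of $\autA$ is the sum of its weights
on the factors. This fails for the maximum weight in $\autB$, because the best
runs on different factors need not fit together. It does hold up to a constant
factor if, across each factor, every usable state at the start can reach every
usable state at the end. So we cut the word as soon as this happens, and are left
with factors across which some state $q$ cannot reach some state $q'$. On such a
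factor, the states reachable from $q$ and those that can reach $q'$ form two
disjoint non-empty classes at every position. We repeat the argument with these
classes, and can never have more than $n$ of them.

A ranking records the classes. Odd ranks are the classes themselves. The even
ranks between them hold states that have been discarded.

\subsection{Rankings and tracks}

\begin{defi}
For $k\ge1$, the vertices of the graph $G_k$, called \emph{configurations}, are
the pairs $(p,r)$ of a state $p\in P$ and a \emph{ranking}
$r\colon Q\to\{0,\dots,2k\}$. Each transition of $\autA$ from $p$ to $p'$ on a
letter $a$ gives an edge from $(p,r)$ to $(p',r')$, with the same label and
weight, provided that
\[
r(q)\le r'(q')\qquad\text{for every transition }q\xrightarrow{a}q'\text{ of }\autB.
\]
\end{defi}

Paths may be empty and may repeat vertices. A \emph{factor} is a contiguous
subpath, and a \emph{loop} is a path that ends where it starts. For $k\le n$, the
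graph $G_k$ has at most $V$ vertices. By (S3), there is an \emph{idle edge}, with
label $\idle$, from $(p,r)$ to $(p,r')$ whenever $r\le r'$ pointwise.

Let $\pi$ be a path of length $|\pi|=m$ in $G_k$, with rankings $r_0,\dots,r_m$.
For any run $q_0,\dots,q_m$ of $\autB$ on the label of $\pi$, the ranks
$r_t(q_t)$ are non-decreasing in $t$.

\begin{defi}
Such a run is a \emph{track} of $\pi$ if its rank is constant and odd. We write
$\alpha(\pi)$ for the sum of the weights of the edges of $\pi$, and $\beta(\pi)$
for the largest weight of a track of $\pi$, or $0$ if there is none.

The path $\pi$ is \emph{full} if it has a track of each rank $1,3,\dots,2k-1$. It
is \emph{trim} if it is full and, whenever $r_t(q)$ is odd, some track is in
state $q$ at position $t$.
\end{defi}

A configuration $(p,r)$ of $G_1$ is \emph{initial} if $p$ is initial and $r$ is
$1$ on the initial states of $\autB$ and $0$ elsewhere. It is \emph{final} if $p$
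is final and $r$ is $1$ on the final states of $\autB$ and $2$ elsewhere. A path
from an initial to a final configuration is \emph{accepting}.

We shall use the following facts.
\begin{enumerate}
\item[(F1)] The tracks of an accepting path are exactly the accepting runs of
$\autB$ on its label, since both are the runs that start and end with rank $1$.
\item[(F2)] Tracks restrict to factors. So factors of full paths are full, factors
of trim paths are trim, and $\beta(u\pi v)\le\beta(\pi)+|u|+|v|$.
\item[(F3)] If $\sigma$ is a factor of a trim path $\pi$, then
$\beta(\sigma)\le\beta(\pi)$. Indeed, a track of $\sigma$ extends to $\pi$ along
tracks through its two endpoints.
\item[(F4)] If $G_k$ has a full path then $k\le n$, since tracks of different
ranks start in different states.
\item[(F5)] For $k\le n$, every path of $G_k$ is a concatenation of at most $V$
loops and at most $V-1$ edges. To see this, cut off the loop ending at the last
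visit to the first vertex, then the next edge if there is one, and repeat.
\end{enumerate}

\subsection{Trimming}
States that lie on no track can be moved to a neighbouring even rank.

\begin{lem}[Trimming]\label{lem:trim}
Let $\pi$ be a full path from $x$ to $y$ in $G_k$. There is a trim path
$\pi^\circ$ in $G_k$ with the same label, edge weights and tracks. Moreover, idle
edges lead from $x$ to the start of $\pi^\circ$ and from the end of $\pi^\circ$
to $y$.
\end{lem}

\begin{proof}
Let $r_0,\dots,r_m$ be the rankings of $\pi$. Keep the transitions of $\autA$ and
all even ranks. When $i=r_t(q)$ is odd, call $(t,q)$ \emph{accessible} if a track
of the prefix of $\pi$ up to position $t$ ends in $q$, and \emph{co-accessible}
if a track of the remaining suffix starts in $q$. Put
\[
r^\circ_t(q)=
\begin{cases}
i-1&\text{if $(t,q)$ is not accessible,}\\
i&\text{if it is accessible and co-accessible,}\\
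i+1&\text{if it is accessible but not co-accessible.}
\end{cases}
\]
To check that this is a path, take a transition $q\to q'$ of $\autB$ on the letter
between positions $t$ and $t+1$. If $r_t(q)\le e\le r_{t+1}(q')$ for some even
$e$, the new ranks satisfy the same inequalities. Otherwise the two old ranks are
equal and odd. Then accessibility passes from $(t,q)$ to $(t+1,q')$, and
co-accessibility passes in the other direction, so again
$r^\circ_t(q)\le r^\circ_{t+1}(q')$.

The pairs that keep an odd rank are exactly those on tracks of $\pi$, and their
rank is unchanged. Hence $\pi^\circ$ has the same tracks and is trim. Finally,
pairs of odd rank are accessible at position $0$ and co-accessible at position
$m$. So $r_0\le r_0^\circ$ and $r_m^\circ\le r_m$, which gives the idle edges.
\end{proof}

\subsection{Splits}

\begin{defi}
Let $(p,r)$ be a configuration of $G_k$, let $i<2k$ be odd, and let
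$S\subseteq r^{-1}(i)$. Add $2$ to the rank of every state that belongs to $S$ or
has rank above $i$. The resulting configuration of $G_{k+1}$ is a \emph{split} of
$(p,r)$ at $i$.
\end{defi}

In a split at $i$, no state has rank $i+1$. The split is undone by the map
$\varphi_i$ on ranks which sends $i$, $i+1$ and $i+2$ to $i$, fixes smaller ranks
and subtracts $2$ from larger ones. As $\varphi_i$ is non-decreasing, it sends
every path $\rho$ of $G_{k+1}$ to a path $\varphi_i(\rho)$ of $G_k$ with the same
label and edge weights. As it sends odd ranks to odd ranks, every track of $\rho$
is a track of $\varphi_i(\rho)$.

\section{Decision procedure}\label{sec:decision}

\subsection{Witnesses}

\begin{defi}
A configuration of $G_1$ is \emph{relevant} if it lies on an accepting path. For
$1\le k<n$, a configuration of $G_{k+1}$ is \emph{relevant} if its strongly
connected component contains a split of a relevant configuration of $G_k$.

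An edge $e$ is \emph{silent} if $\beta(e)=0$. A \emph{witness} is a loop $\ell$ of
silent edges, at a relevant configuration, with $\alpha(\ell)\ge1$.
\end{defi}

\begin{thm}\label{thm:witness}
Under \textup{(S1)--(S3)}, $\autA$ is big-O of $\autB$ if and only if none of
$G_1,\dots,G_n$ contains a witness.
\end{thm}

The two implications are Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\begin{runningexample}
Add the idle letter, and write a configuration as the list of ranks of
$q_1,\dots,q_4$. The path $1101\xrightarrow{\idle}1111\xrightarrow{\idle}2111$ is
accepting, so $1111$ is relevant. Splitting it with $S=\{q_3\}$ gives $1131$, and
$G_2$ contains the loop
\[
1131\xrightarrow{\idle}1231\xrightarrow{a}1231\xrightarrow{b}1131.
\]
So $1231$ is relevant. The $a$-loop on it has weight $1$, and it is silent because
$q_2$ has even rank. It is therefore a witness.
\end{runningexample}

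\subsection{PSPACE algorithm}
For $k\le n$, a configuration of $G_k$ has polynomial size, and edges, silent
edges and splits can be recognised in polynomial time. The following
non-deterministic procedure guesses each path one edge at a time.
\begin{enumerate}
\item Guess a configuration $x$ of $G_1$ and an accepting path through it.
\item Repeat at most $n-1$ times: guess a split $y$ of $x$, a configuration $z$,
and paths from $y$ to $z$ and from $z$ to $y$; then replace $x$ by $z$.
\item Guess a loop of silent edges at $x$ that includes an edge of weight $1$.
\end{enumerate}
It can succeed exactly when there is a witness, and it stores only a counter and
a constant number of configurations. By Savitch's theorem, the existence of a
witness is decidable in PSPACE. Thus Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:witness} and Proposition~\ref{prop:normal}.

\section{No witness implies big-O}\label{sec:nowitness}

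Call a path \emph{mixing} if, for each odd $i$, every state of rank $i$ at its
start is joined by a track to every state of rank $i$ at its end. The next two
lemmas deal with paths that are mixing and with paths that are not.

\begin{lem}[Gluing]\label{lem:glue}
If $\pi=\tau_1\cdots\tau_h$ is a trim path of $G_k$ and $\tau_1,\dots,\tau_{h-1}$
are mixing, then $\sum_{j=1}^h\beta(\tau_j)\le2k\,\beta(\pi)$.
\end{lem}

\begin{proof}
Fix an odd rank $i$ and a parity. In every $\tau_j$ with $j$ of that parity,
choose a heaviest track of rank $i$. Consecutive chosen tracks are separated by
one mixing factor, so they can all be joined into a single track of a factor of
$\pi$. By (F3), their total weight is at most $\beta(\pi)$. Now sum over the $k$
odd ranks and the two parities.
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
If a trim path $\sigma$ of $G_k$ is not mixing, then $\sigma=\varphi_i(\sigma')$
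for some odd $i$ and some full path $\sigma'$ of $G_{k+1}$ whose configurations
are splits of those of $\sigma$.
\end{lem}

\begin{proof}
Take states $q$ at the start and $q'$ at the end of $\sigma$, of the same odd rank
$i$, that no track joins. Let $S_t$ be the set of states reached from $q$ by
tracks of the prefix of $\sigma$ up to position $t$. Split the configuration at
position $t$ using $S_t$, for every $t$.

A transition of $\autB$ on the next letter that leaves $S_t$, or a state of rank
above $i$, enters $S_{t+1}$ or a state of rank above $i$. In other words, if the
rank of its source is raised then so is the rank of its target. The split
configurations therefore form a path $\sigma'$ with $\varphi_i(\sigma')=\sigma$.

Since $\sigma$ is trim, it has a track starting in $q$ and a track ending in $q'$.
The first stays in the sets $S_t$, so it has rank $i+2$ in $\sigma'$. The second
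never meets them, as otherwise a track would join $q$ to $q'$, so it has rank $i$
in $\sigma'$. The tracks of $\sigma$ of ranks other than $i$ supply the remaining
odd ranks. Hence $\sigma'$ is full.
\end{proof}

\begin{prop}\label{prop:upper}
If there is no witness, then $\funcA\le K^n\funcB+K^n$.
\end{prop}

\begin{proof}
We show, for $k=n,n-1,\dots,1$, that every trim path $\pi$ of $G_k$ whose
configurations are all relevant satisfies
\begin{equation}\label{eq:induction}
\alpha(\pi)\le K^{n-k+1}\bigl(\beta(\pi)+1\bigr).
\end{equation}
Fix $k$ and $\pi$, and put $c=K^{n-k}$. Call a factor $\sigma$ of $\pi$ a
\emph{block} if it is mixing and $\beta(\sigma)\ge1$. We first prove that every
factor $\sigma$ that is not a block satisfies
\begin{equation}\label{eq:nonblock}
\alpha(\sigma)+1\le2Vc\bigl(\beta(\sigma)+1\bigr).
\end{equation}

\emph{Case 1: $\beta(\sigma)=0$.} By (F3), all edges of $\sigma$ are silent. As
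there is no witness, all loops in $\sigma$ have $\alpha=0$. So
$\alpha(\sigma)\le V-1$ by (F5).

\emph{Case 2: $\sigma$ is not mixing.} Take $i$ and $\sigma'$ from
Lemma~\ref{lem:split}. By (F4) we have $k+1\le n$; in particular this case does
not arise for $k=n$. Let $\ell$ be a loop that is a factor of $\sigma'$. It is
full, and it starts at a split $y$ of a relevant configuration. By
Lemma~\ref{lem:trim}, the trim path $\ell^\circ$ lies in the strongly connected
component of $y$, so its configurations are relevant. Also
$\beta(\ell^\circ)=\beta(\ell)\le\beta(\varphi_i(\ell))\le\beta(\sigma)$, the last
step by (F3). The induction hypothesis gives
\[
\alpha(\ell)=\alpha(\ell^\circ)\le c\bigl(\beta(\sigma)+1\bigr).
\]
Applying (F5) to $\sigma'$ yields
$\alpha(\sigma)=\alpha(\sigma')\le Vc(\beta(\sigma)+1)+V-1$, and
\eqref{eq:nonblock} follows.

\smallskip
Now cut off the shortest prefix of $\pi$ that is a block, and repeat for as long as
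possible. Blocks are non-empty, so this ends with $\pi=\tau_1\cdots\tau_h$, where
$\tau_1,\dots,\tau_{h-1}$ are blocks and the possibly empty remainder $\tau_h$ is
not. For $j<h$, the path $\tau_j$ without its last edge is not a block. By
\eqref{eq:nonblock} and (F3), we get $\alpha(\tau_j)\le2Vc(\beta(\tau_j)+1)$ for
every $j\le h$. Since $\beta(\tau_j)\ge1$ for $j<h$, summing and using
Lemma~\ref{lem:glue} gives
\[
\alpha(\pi)\le2Vc\Bigl(2\sum_{j=1}^h\beta(\tau_j)+1\Bigr)
\le2Vc\bigl(4k\,\beta(\pi)+1\bigr)\le Kc\bigl(\beta(\pi)+1\bigr).
\]
This proves \eqref{eq:induction}.

\smallskip
Finally, let $w\in L(\autA)$; for other words there is nothing to prove. Pair a
heaviest accepting run of $\autA$ on $w$ with the constant ranking $1$, and add an
idle edge at each end to obtain an accepting path $\rho$ of $G_1$. Then
$\alpha(\rho)=\funcA(w)$. By (F1) and (S1), $\rho$ is full and
$\beta(\rho)=\funcB(w)$. By Lemma~\ref{lem:trim}, $\rho^\circ$ is a factor of an
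accepting path, so its configurations are relevant. Applying
\eqref{eq:induction} to $\rho^\circ$ gives $\funcA(w)\le K^n(\funcB(w)+1)$.
\end{proof}

\section{A witness implies non big-O}\label{sec:witness}

\begin{prop}\label{prop:lower}
If $G_k$ contains a witness, there are words $(w_N)_{N\ge1}$ with
$\funcA(w_N)\ge N^k$ and $\funcB(w_N)=O(N^{k-1})$. In particular, $\autA$ is not
big-O of $\autB$.
\end{prop}

\begin{proof}
Say that a sequence of paths $(\pi_N)_{N\ge1}$ has \emph{degree} $d\ge1$ if
\[
\alpha(\pi_N)\ge N^d,\qquad|\pi_N|=O(N^d),\qquad\beta(\pi_N)=O(N^{d-1}).
\]
By (F2), adding a fixed prefix and a fixed suffix preserves the degree. If $\ell$
is the witness, then $\beta(\ell^N)=0$, so the loops $\ell^N$ have degree $1$.

Suppose that there are loops of degree $d$ at a relevant configuration $z$ of
$G_{j+1}$. We construct loops of degree $d+1$ at a relevant configuration of $G_j$.
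The strongly connected component of $z$ contains a split $y$, at some rank $i$, of
a relevant configuration $x$. Adding fixed paths from $y$ to $z$ and back gives
loops $\rho_N$ of degree $d$ at $y$. Then $\pi_N=\varphi_i((\rho_N)^N)$ is a loop
at $x$, with $\alpha(\pi_N)\ge N^{d+1}$ and $|\pi_N|=O(N^{d+1})$.

Consider a track of $\pi_N$. Along $(\rho_N)^N$, its rank is either constant and
odd, or non-decreasing within $\{i,i+1,i+2\}$. So its rank changes in at most two
of the $N$ copies of $\rho_N$. In every other copy the rank is constant, and it is
not $i+1$, because no state has that rank in $y$. On such a copy the run is
therefore a track of $\rho_N$. Hence
\begin{equation}\label{eq:power}
\beta(\pi_N)\le N\beta(\rho_N)+2|\rho_N|=O(N^d),
\end{equation}
and $(\pi_N)$ has degree $d+1$.

After $k-1$ such steps we have loops of degree $k$ at a relevant configuration of
$G_1$. A fixed prefix and suffix turn them into accepting paths of degree $k$. Let
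$w_N$ be their labels. An accepting path follows an accepting run of $\autA$, so
$\funcA(w_N)\ge N^k$, and (F1) gives $\funcB(w_N)=O(N^{k-1})$.
\end{proof}

\begin{runningexample}
From the witness found above, the construction produces loops labelled $a^N$ at
$1231$, then $\idle a^Nb$ at $1131$, and then $(\idle a^Nb)^N$ at $1111$. With idle
letters erased, $w_N=(a^Nb)^N$. Indeed $\funcA(w_N)=N^2+N$ and $\funcB(w_N)=N$.
\end{runningexample}

This completes the proofs of Theorems~\ref{thm:witness} and~\ref{thm:main}.
Undoing the normalisation by~\eqref{eq:normal}, Propositions~\ref{prop:upper}
and~\ref{prop:lower} also give the following bounds.

\begin{cor}\label{cor:bounds}
Let $\autA$ and $\autB$ be any max-plus automata with
$L(\autA)\subseteq L(\autB)$, with $s$ and $n$ states respectively, and with
weights at most $\Lambda$, where $s,n,\Lambda\ge1$. Exactly one of the following
holds.
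\begin{enumerate}
\item $\funcA\le c\funcB+c$ for $c=2\Lambda\bigl(8ns(2n+1)^n\bigr)^n$.
\item For some $k\in\{1,\dots,n\}$, there are words $(w_N)_{N\ge1}$ with
$\funcA(w_N)\ge N^k$ and $\funcB(w_N)=O(N^{k-1})$.
\end{enumerate}
\end{cor}

\section{Conclusion}
Apart from a test of language inclusion, the big-O problem for max-plus automata
reduces to reachability in $n$ graphs with at most $|P|(2n+1)^n$ vertices each.
The number of classes in a ranking takes over the role played in~\cite{DPT25} by
the height of a factorisation tree. We leave open whether rankings can also
recover finer information, such as the exact growth exponents computed
in~\cite{CDZ14}.

\end{document}
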